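# Optimal Reconstruction of Non-Stationary Stochastic Dynamical Equations from Statistical Moments at a Finite Sampling Interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fluctuating signals from oscillator networks, power grids and the brain are often modeled by stochastic differential equations, whose terms follow from the Kramers-Moyal (KM) coefficients. These coefficients are defined at a vanishing time lag, whereas data come at a fixed sampling interval. The moments method of Nikakhtar *et al.* therefore has a bias that longer records do not remove. We present a moments method whose bias vanishes at a fixed interval. It applies to a single non-stationary record of a diffusion or jump-diffusion process with any number of periodic variables. Drift, diffusion, jump rate and jump amplitude may be arbitrary smooth functions of state and rescaled time. We prove that their expansion coefficients are estimated from $n$ data points with Gaussian errors of order $n^{-1/2}$, and that no regular estimator has a smaller asymptotic variance. The sampling interval is arbitrary under detailed balance and must otherwise satisfy a Nyquist condition, which we examine for three families of processes.

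## 1. Introduction

A central task in the study of complex systems is to separate the deterministic from the random forces behind a measured time series [2]. For a Markov process $x(t)$, both are encoded in the KM equation for the probability density,

$$\partial_t p=\sum_{l\ge1}(-\partial_x)^l\big[D^{(l)}(x,t)\,p\big],\tag{1}$$

with coefficients

$$D^{(l)}(x,t)=\lim_{\tau\to0}\frac{1}{l!\,\tau}\big\langle y_l\,\big|\,x(t)=x\big\rangle,\qquad y_l=[x(t+\tau)-x(t)]^l.\tag{2}$$

Nikakhtar *et al.* [1] expand the conditional average in Eq. (2) as $\sum_j\phi_jx^j$, or in other functions such as sinusoids. They obtain the $\phi_j$ from statistical moments by solving

$$\sum_j\langle x^{i+j}\rangle\,\phi_j=\langle x^iy_l\rangle,\qquad i=0,1,\dots,\tag{3}$$

and replace the limit in Eq. (2) by a slope fitted to four time lags. A multivariate version is given in [3]. The fitted slope is biased at a fixed sampling interval (see Example 1), and Ref. [1] provides no theory of the estimation error. It also leaves the application to non-stationary data to future work.

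Other approaches resolve parts of this problem. Truncated finite-time corrections [4] and recent weak-form estimators [5] still need a vanishing sampling interval for consistency. Finite-time coefficients of stationary Langevin equations can be fitted numerically [6]. Likelihood and moment methods reach the Cramér-Rao bound at a fixed interval [7–9], provided that a model with finitely many identifiable parameters is given.

Without such a model, one can use eigenfunctions of the transition operator [10, 11]. This gives optimal convergence rates for stationary scalar diffusions [12], and convergence rates for a scalar diffusivity in reversible multivariate diffusions [13, 14]. These results provide no limit distributions, and they exclude jumps and time dependence. Wang [15] derived the local likelihood expansion for a scalar drift at a fixed interval and left the mapping properties of the Fisher information open. Optimal limit distributions are known for the drift of a continuously observed diffusion [16].

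Here we construct an estimator from moments at one time lag, and we prove that it attains the optimal limit distribution without a parametric model. We know of no earlier result of this kind at a fixed sampling interval for multivariate jump-diffusions or for time-dependent coefficients.

## 2. Estimation of Kramers-Moyal coefficients from moments at a single time lag

Let $x(t)$ consist of $d$ variables, each observed modulo $2\pi$, and obey the Itô equation

$$dx=b\,dt+\sqrt{2D}\,dW(t)+\xi\,dJ(t).\tag{4}$$

Jumps occur at rate $\lambda$, and their size $\xi$ is centered Gaussian with covariance $\Sigma$. We collect the unknown functions in $\theta=(b,D,\lambda,\Sigma)$, which has $m$ scalar components. For a Langevin equation, $\lambda$ and $\Sigma$ are omitted throughout. The field $\theta$ determines all KM coefficients. For $d=1$, the non-zero ones are $D^{(1)}=b$, $D^{(2)}=D+\lambda\Sigma/2$, and $D^{(2k)}=\lambda\Sigma^k/(2^kk!)$ for $k\ge2$.

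The data are $x_i=x(i\tau)$, $i=0,\dots,n$, with $\tau$ fixed. The law of $x_0$ is arbitrary and does not depend on $\theta$. Following Dahlhaus [17], we let $\theta=\theta(u,x)$ depend on the rescaled time $u=t/(n\tau)\in[0,1]$, so the dynamics may change by an amount of order one during the record. We assume that $\theta$ is infinitely differentiable and periodic in $x$. Its values lie in the interior of a known compact set $\Theta_0\subset\{D>0,\lambda>0,\Sigma>0\}$.

For a parameter value $\vartheta=(b,D,\lambda,\Sigma)$, define

$$\mathcal L_\vartheta f(x)=b\cdot\nabla f(x)+\sum_{j,k}D_{jk}\partial_j\partial_kf(x)+\lambda\,\mathbb E_\xi[f(x+\xi)-f(x)].\tag{5}$$

The generator at time $u$ is $L_uf(x)=\mathcal L_{\theta(u,x)}f(x)$. Let $p_u$ be its stationary density and $q_u(x,y)$ the kernel of $P_u=e^{\tau L_u}$. The torus is given unit volume. Averages over the data and their limits are written

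$$\langle g\rangle=\frac1n\sum_{i=0}^{n-1}g(i/n,x_i,x_{i+1}),\qquad E[g]=\iiint g\,p_u(x)\,q_u(x,y)\,du\,dx\,dy.$$

The *slow modes* are the generalized eigenfunctions of $L_u$ whose eigenvalues $\nu$ satisfy $\operatorname{Re}\nu>-\Gamma$. Their real and imaginary parts span a finite-dimensional space $\mathcal E_u(\Gamma)$. These modes determine $\theta$ point by point. For every $\theta$ and all sufficiently large $\Gamma$, there is $c>0$ such that (see Appendix B)

$$\max_{f\in\mathcal E_u(\Gamma),\ \|f\|_{L^2}\le1}\big|(\mathcal L_\vartheta-\mathcal L_{\theta(u,x)})f(x)\big|\ \ge\ c\,|\vartheta-\theta(u,x)|\tag{6}$$

for all $u$, $x$ and $\vartheta\in\Theta_0$. We fix such a $\Gamma$, which does not depend on $\tau$. The only requirement on the sampling interval is the Nyquist condition

$$\Omega\,\tau<\pi,\qquad \Omega=\sup\big\{|\operatorname{Im}\nu|:\ \nu\in\operatorname{spec}L_u,\ \operatorname{Re}\nu\ge-2\Gamma,\ 0\le u\le1\big\}.\tag{7}$$

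The frequency $\Omega$ is always finite. It vanishes if each $L_u$ satisfies detailed balance.

Put $K=\lfloor n^\varepsilon\rfloor$ and $N=K^4$, with $\varepsilon>0$ small. Let $e=(e_0=1,e_1,\dots)^T$ list the real orthonormal harmonics of order at most $N$ in each variable, and let $Q$ be the orthogonal projection on their span. Let $\ell_a(u)$ be the orthonormal Legendre polynomials on $[0,1]$. We expand $\theta$ in the space $\mathcal V_K$ of fields of degree at most $K$ in $u$ and harmonic order at most $K$ in $x$. Fields in $\mathcal V_K$ are identified with their coordinates in an orthonormal basis.

*Step 1: Moments.* Form the matrices

$$\hat{\mathsf H}(u)=\sum_{a\le N}\ell_a(u)\big\langle\ell_a\,e(x)e(x)^T\big\rangle,\quad \hat{\mathsf C}(u)=\sum_{a\le N}\ell_a(u)\big\langle\ell_a\,e(x)e(y)^T\big\rangle,\quad \hat P(u)=\hat{\mathsf H}^{-1}\hat{\mathsf C}.\tag{8}$$

This is a time-resolved counterpart of Eq. (3). We regard $\hat P(u)$ as an operator on the span of $e$, extended by zero on its orthogonal complement.

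*Step 2: Preliminary estimate.* For each $u$, choose $\rho\in[e^{-2\tau\Gamma},e^{-\tau\Gamma}]$ as far as possible from the moduli of the eigenvalues of $\hat P(u)$. Let $\hat\Pi$ be the spectral projection for the eigenvalues of modulus above $\rho$. Put $\hat Y=\tau^{-1}(\log\hat P)\hat\Pi$, with the principal logarithm taken on the range of $\hat\Pi$. At each $x$, solve

$$\mathcal L_\vartheta(\hat\Pi e_k)(x)=(\hat Ye_k)(x),\qquad k=0,1,\dots,\tag{9}$$

by least squares over $\vartheta\in\Theta_0$. These equations are linear in $b$, $D$ and $\lambda$. The orthogonal projection of the resulting field on $\mathcal V_K$ is denoted by $\tilde\theta$. This step adapts the spectral idea of [10–12].

*Step 3: Linear correction.* For a field $\theta'$, let $A_{\theta'}(u)$ be the matrix of its generator compressed to the span of $e$. Define the vector $R_{\theta'}$ with components

$$\ell_a(u)\,e_j(x)\big[e_k(y)-\big(e^{\tau A_{\theta'}(u)}e_k\big)(x)\big],\qquad a\le N,\quad j\ge0,\quad k\ge1.\tag{10}$$

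Evaluate $\mathsf W=\langle RR^T\rangle$ and $\mathsf B=-\langle\partial R/\partial\theta'\rangle$ at $\tilde\theta$, differentiating along $\mathcal V_K$. The final estimate $\hat\theta$ solves the linear system

$$\mathsf B^T\mathsf W^{-1}\mathsf B\,(\hat\theta-\tilde\theta)=\mathsf B^T\mathsf W^{-1}\langle R_{\tilde\theta}\rangle.\tag{11}$$

This is Le Cam's one-step device, combined with Hansen's optimal weights [18] and a growing basis as in [19]. If a step is undefined, we return a fixed admissible field. The probability of this event tends to zero.

To state the accuracy of $\hat\theta$, write $(h,v)=\iint h\cdot v\,du\,dx$. Every expansion coefficient of $\theta$ has the form $(h,\theta)$. For a smooth perturbation $v$ of $\theta$, let $Sv$ be the derivative of $\log q_u(x,y)$ in the direction $v$. Then $E[(Sv)^2]$ is the Fisher information per data point, and

$$\sigma_h^2=\sup_{v\ne0}\frac{(h,v)^2}{E[(Sv)^2]}\tag{12}$$

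is the supremum of the Cramér-Rao bounds over all one-parameter models through $\theta$.

**Theorem.** *Let $\Gamma$ satisfy (6) and $\tau$ satisfy (7). There are constants $\varepsilon_0,c_d>0$, depending only on $d$, such that the following holds for $0<\varepsilon<\varepsilon_0$.*

*(a) There is $c>0$ such that, for all smooth $v$,*

$$E[(Sv)^2]\ \ge\ c\int_0^1\|v(u,\cdot)\|_{H^{-2}}^2\,du,\tag{13}$$

*where $H^k$ is the Sobolev space of order $k$. Hence $\sigma_h<\infty$ whenever $\int\|h(u,\cdot)\|^2_{H^2}\,du<\infty$.*

*(b) As $n\to\infty$, $\sup|\hat\theta-\theta|=O_P(n^{-1/2+c_d\varepsilon})$. For every $h$ as in (a),*

$$\sqrt n\,(h,\hat\theta-\theta)\ \Longrightarrow\ \mathcal N(0,\sigma_h^2).\tag{14}$$

*If $h_K$ is the projection of $h$ on $\mathcal V_K$, then $h_K^T(\mathsf B^T\mathsf W^{-1}\mathsf B)^{-1}h_K\to\sigma_h^2$ in probability.*

*(c) The estimator is regular: the limit law of its scaled error is unchanged when the true field is $\theta+v/\sqrt n$ with $v$ smooth. The limit law of any regular estimator of $(h,\theta)$ is $\mathcal N(0,\sigma_h^2)$ convolved with another probability law.*

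Part (a) is proved in Appendix C, and parts (b) and (c) in Appendices D and E. Part (b) supplies error bars from a single record. By part (c), no regular estimator has a smaller asymptotic variance, whether it is based on histograms, kernels or the likelihood.

The theorem has three further consequences (Appendix E). First, normality and optimality carry over to

$$\Psi(\theta)=\iint F\big(u,x,\theta(u,x)\big)\,p_u(x)\,du\,dx\tag{15}$$

for smooth $F$, and to smooth functions of finitely many such averages. These include the targets of Eq. (3), namely the coefficients of the best mean-square approximation of any $D^{(l)}$ by given functions. Ordinary powers of $x$ may be used within a smooth window. Second, if $\theta$ is known to lie in a fixed finite-dimensional space, using that space in place of $\mathcal V_K$ attains the ordinary Cramér-Rao bound. Third, if $\theta$ and $h$ do not depend on time, then $\sigma_h$ equals the bound for a process known to be stationary. Allowing for non-stationarity then costs nothing asymptotically.

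*Example 1: Diffusion processes with detailed balance.* Let $d=1$ and $b=\partial_xD-D\,\partial_x\mathcal U$, with $D(u,x)$ and $\mathcal U(u,x)$ periodic. Then $\Omega=0$, and the theorem holds at every sampling interval.

The method of [1] is inconsistent here, even for a stationary process with unwrapped increments and a basis that contains $b\neq0$. The conditional mean increment at lag $t$ is $\int_0^te^{sL}b\,ds$. Its fitted slope is therefore an average of $e^{sL}b$ against a probability density on $[0,4\tau]$. Since $\int bp\,dx=0$, we have $\int b\,(e^{sL}b)\,p\,dx<\int b^2p\,dx$ for all $s>0$. The limit $b_*$ of the drift estimate thus satisfies $\int b_*b\,p\,dx<\int b^2p\,dx$, so $b_*\ne b$.

*Example 2: Diffusion processes: noisy phase oscillators.* Consider a Kuramoto-Sakaguchi network with time-dependent couplings, possibly of higher order, and a constant scalar $D$. Let $\beta=\sup|b|$. A normalized eigenfunction $f$ satisfies $|\operatorname{Im}\nu|\le\beta\|\nabla f\|$ and $-\operatorname{Re}\nu\ge D\|\nabla f\|^2-\beta\|\nabla f\|$. Hence

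$$\Omega\le\beta^2/D+\beta\sqrt{2\Gamma/D}.$$

The constant $\pi$ in (7) cannot be improved. For one free oscillator with constant $b$ and $D$, the eigenvalues are $ibk-Dk^2$, and (6) holds with $\Gamma=3D/2$. Both choices $b=\pm\pi/\tau$ give $\Omega\tau=\pi$, and they produce identically distributed data. This is the aliasing phenomenon [20].

*Example 3: Jump-diffusion process with a bistable potential.* Let $d=1$, $D$ be constant and $b=-\partial_x\mathcal U$, for instance with $\mathcal U=\cos2x$. Let $\lambda(u,x)\le\lambda_+$ and $\Sigma_-\le\Sigma(u,x)\le\Sigma_+$. In $L^2(e^{-\mathcal U/D}dx)$, the generator is self-adjoint apart from the term $\lambda\,\mathbb E_\xi f(x+\xi)$. Each jump density is at most $(\Sigma_+/\Sigma_-)^{1/2}$ times the Gaussian density of variance $\Sigma_+$. The resulting norm bound on that term gives, for every $\Gamma$,

$$\Omega\le\lambda_+(\Sigma_+/\Sigma_-)^{1/2}\,e^{(\max\mathcal U-\min\mathcal U)/(2D)}.$$

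Once (7) holds, all four functions are recovered optimally. Individual jumps need not be detectable, and several may fall in one sampling interval.

## 3. Conclusions

We replaced the limit of vanishing time lag in the moments method by a matrix logarithm on the slow modes and one linear correction. The resulting estimator covers multivariate, non-stationary jump-diffusions without a parametric model. Its expansion coefficients have the smallest asymptotic variance available to regular estimators.

The proofs require periodic variables, smooth coefficients and non-degenerate diffusion. They do not cover the three test processes of [1] as they stand, since those are unbounded or have a diffusion coefficient that vanishes at the boundary. The statements are asymptotic, and we give no explicit values for $\varepsilon_0$ or for the smallest admissible $\Gamma$. We have not tested the method numerically, so its performance on short records remains to be examined.

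## Appendix A. Transition densities and convergence of moments

In the appendices, multiplicative constants may depend on $\theta$, $\Theta_0$, $\tau$, $\Gamma$ and $h$, but not on $n$ or $u$. An exponent $\kappa$ depends only on $d$ and may change from line to line. We write $X\prec a$ if $\|X\|=O_P(N^\kappa a)$. A quantity is *negligible* if it is $O(K^{-r})$ for every $r$, and hence smaller than any power of $1/n$. Only finitely many exponents $\kappa$ occur, and we choose $\varepsilon_0$ so that $N^\kappa=o(n^{1/4})$ for all of them.

**Smoothing.** The jump part of $L=L_u$ is a multiplication operator plus an integral operator with smooth kernel. Gårding's inequality therefore gives, for every integer $k$,

$$\operatorname{Re}(Lf,f)_{H^k}\le-c\|f\|_{H^{k+1}}^2+C_k\|f\|_{H^k}^2.\tag{A.1}$$

Together with $|\operatorname{Im}(Lf,f)_{L^2}|\le C\|f\|_{H^1}^2$, this shows that $\Omega<\infty$. The usual energy estimates give $\|e^{tL}\|_{H^k\to H^{k+j}}\le C_{k,j}\,t^{-j/2}$ for $j\ge0$ and $0<t\le\tau$. The same bounds hold for propagators with time-dependent coefficients.

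We repeatedly use the following *product rule*. Consider $j+1$ propagators whose time spans add up to $\tau$, separated by $j$ operators of finite order. One span is at least $\tau/(j+1)$, and that propagator restores any finite number of derivatives. The product is thus bounded from $H^{-k}$ to $H^k$ for every $k$, uniformly in the spans. Taking $k=r+d$ bounds its kernel in $C^r$.

By Duhamel's formula, the derivative of $P_u$ in the direction $v$ is

$$\dot P[v]=\int_0^\tau e^{sL}\dot L[v]\,e^{(\tau-s)L}\,ds,\qquad\dot L[v]=\sum_{i=1}^m v_i\mathcal B_i,\tag{A.2}$$

where $\mathcal B_if(x)=\partial_{\vartheta_i}\mathcal L_\vartheta f(x)$ at $\vartheta=\theta(u,x)$. Higher derivatives are integrals of products of the same kind. Hence $q_u(x,y)$ is smooth in all variables.

This density is at least $e^{-\tau\sup\lambda}$ times the strictly positive transition density of the process without jumps. By compactness, $c\le q_u\le C$, and therefore $c\le p_u\le C$. The eigenvalue $1$ of $P_u$ is then simple and isolated, so $p_u$ is also smooth in $u$.

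For $v\in\mathcal V_K$, the inequalities of Bernstein and Markov give a factor $CK$ per derivative in $x$ and $CK^2$ per derivative in $u$. A $u$-derivative that falls on a propagator inserts a second-order operator, which also costs at most $CK^2$. The product rule with $k=r+d$ thus gives

$$\|Sv\|_{C^r}\le C_rK^{3r+\kappa}\|v\|_{L^2},\qquad v\in\mathcal V_K.\tag{A.3}$$

**Truncation.** The operator $L^N=QLQ+(1-Q)\nabla^2$ satisfies (A.1) uniformly in $N$ and equals $A_\theta$ on the range of $Q$. As an operator of order $r+2$, the difference $L^N-L$ has norm $O(N^{-r})$. The same holds for $Q\dot L[v]Q-\dot L[v]$, up to a norm of $v$.

Apply Duhamel's formula to $e^{\tau L^N}-e^{\tau L}$ and to the corresponding difference of the expressions (A.2). Every term contains one of these small factors. By the product rule, as operators from $L^2$ to $L^\infty$,

$$\|(e^{\tau A_\theta}-P_u)Q\|\le C_rN^{-r},\qquad\|(\partial_ve^{\tau A_\theta}-\dot P[v])Q\|\le C_rN^{-r}K^{r+\kappa}\|v\|_{L^2}\tag{A.4}$$

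for $v\in\mathcal V_K$. Both errors are negligible, since $N=K^4$.

**Averages.** During one sampling step the coefficients change by $O(1/n)$. By the product rule, the transition density of step $i$ is $q_{i/n}+O(1/n)$, uniformly in $x$ and $y$. For large $n$ it is bounded below, so each step contracts total variation distances by a factor $\gamma<1$.

Consequently, covariances decay geometrically. The distance $\delta_i$ between the law of $x_i$ and $p_{i/n}$ obeys $\delta_{i+1}\le\gamma\delta_i+C/n$. Summing the covariances and comparing the sum over $i$ with the integral over $u$ gives

$$\mathbb E\big|\langle g\rangle-E[g]\big|^2\le\frac Cn\big(\sup|g|+\sup|\partial_ug|\big)^2.\tag{A.5}$$

## Appendix B. Proof of relation (6)

We first show that harmonics of order at most three determine $\vartheta$. We have $\mathcal L_\vartheta e^{ik\cdot x}=\psi_\vartheta(k)e^{ik\cdot x}$, with

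$$\psi_\vartheta(k)=ib\cdot k-k^TDk-\lambda\big(1-e^{-k^T\Sigma k/2}\big).$$

The imaginary parts determine $b$. Let $k$ be a coordinate unit vector or the sum of two distinct ones. Then

$$\operatorname{Re}\psi_\vartheta(jk)=-\alpha z-\lambda+\lambda e^{-\beta z},\qquad z=j^2,\quad\alpha=k^TDk,\quad\beta=\tfrac12k^T\Sigma k>0.$$

Consider the difference of two such functions of $z$, or a directional derivative of one with respect to $(\alpha,\lambda,\beta)$. Its second $z$-derivative has at most one zero unless it vanishes identically. By Rolle's theorem, the function itself vanishes identically if it vanishes at $z=0,1,4,9$. Since $\lambda>0$, the two parameter triples then agree, or the direction is zero.

Polarization recovers $D$ and $\Sigma$. Thus $\vartheta\mapsto(\psi_\vartheta(k))_{|k|_\infty\le3}$ is an injective immersion, and it is therefore bi-Lipschitz on the compact set $\Theta_0$:

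$$\max_{|k|_\infty\le3}\big|(\mathcal L_\vartheta-\mathcal L_{\vartheta'})e^{ik\cdot x}\big|\ge c_1|\vartheta-\vartheta'|.\tag{B.1}$$

Equation (5) also gives

$$\big|(\mathcal L_\vartheta-\mathcal L_{\vartheta'})f(x)\big|\le C_1|\vartheta-\vartheta'|\,\|f\|_{C^2}.\tag{B.2}$$

Hence (B.1) remains true with $c_1/2$ if each harmonic is replaced by a function within $c_1/(2C_1)$ of it in $C^2$.

We now use Keldysh's theorem [21, Theorem V.10.1]: if $T_0$ is self-adjoint, $T_0^{-1}$ belongs to a Schatten class of finite order, and $T_1T_0^{-1}$ is compact, then the generalized eigenfunctions of $T_0+T_1$ have dense span. It applies to $T_0=\nabla\cdot D\nabla-1$ and the first-order operator $T_1=L_u-T_0$.

For large real $z$, the operator $(z-L_u)^{-j}$ maps $L^2$ isomorphically onto $H^{2j}$ and preserves this span. The span is therefore dense in $H^{2j}$ for all $j$, and hence in $C^2$. For each $u_0$, finitely many generalized eigenspaces of $L_{u_0}$ thus contain approximations of the harmonics within $c_1/(4C_1)$.

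The associated spectral projection depends continuously on $u$ in every $H^k$. Applying it yields approximations within $c_1/(2C_1)$, of bounded norm, for $u$ near $u_0$. Finitely many such neighborhoods cover $[0,1]$, so one $\Gamma$ serves for all $u$. Normalizing and taking real or imaginary parts proves (6).

## Appendix C. Proof of relation (13)

We have $E[(Sv)^2]=\iiint p_u\,\dot q_u^{\,2}/q_u$, where $\dot q_u$ is the kernel of $\dot P_u[v]$. Since $p_u/q_u\ge c$, it suffices to show that

$$\|v\|_{H^{-2}}\le C\,\|\dot P_u[v]\|_{L^2\to L^2}\tag{C.1}$$

for all $u$ and all smooth $v=v(x)$. Suppose this fails. Then there are $u_j\to u_0$ and $v_j$ with $\|v_j\|_{H^{-2}}=1$ and $\|\dot P_{u_j}[v_j]\|\to0$.

Let $U$ be a row vector whose entries form a basis of $\mathcal E_{u_0}(\Gamma)$. Then $L_{u_0}U=UM$ for a constant matrix $M$. By continuity of spectral projections, there are $U_j\to U$ in $C^\infty$ and $M_j\to M$ with $L_{u_j}U_j=U_jM_j$. Put

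$$X_j=\dot L_{u_j}[v_j]U_j=v_j^TG_j,$$

where $G_j(x)$ is the matrix with rows $\mathcal B_iU_j(x)$.

Letting $\vartheta\to\theta(u_0,x)$ in (6) shows that the limit of $G_j(x)$ has rank $m$ at every $x$. For large $j$ we therefore have $v_j^T=X_jG_j^T(G_jG_j^T)^{-1}$, with a multiplier that is bounded in $C^2$. It follows that

$$c\le\|X_j\|_{H^{-2}}\le C.\tag{C.2}$$

By (A.2),

$$\dot P_{u_j}[v_j]\,U_j\,e^{-\tau M_j}=\Phi_j,\qquad\Phi_j=\int_0^\tau e^{sL_{u_j}}X_j\,e^{-sM_j}\,ds,$$

so $\Phi_j\to0$ in $L^2$. Integrating the $s$-derivative of the integrand gives

$$P_{u_j}X_j\,e^{-\tau M_j}-X_j=L_{u_j}\Phi_j-\Phi_jM_j\ \to\ 0\quad\text{in }H^{-2}.$$

The first term on the left is bounded in every $H^k$. A subsequence of $X_j$ therefore converges in $H^{-2}$ to a smooth $X$, and $X\neq0$ by (C.2). In the limit, the function $X(s)=e^{sL_{u_0}}Xe^{-sM}$ satisfies $X(\tau)=X(0)$ and $\int_0^\tau X(s)\,ds=0$.

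Thus $X(s)$ has a non-zero Fourier coefficient $X^{(k)}$ at a frequency $\omega=2\pi k/\tau$ with $k\ne0$. From $X'(s)=L_{u_0}X(s)-X(s)M$ we obtain

$$L_{u_0}X^{(k)}=X^{(k)}(M+i\omega).$$

Choose a generalized eigenvector $a$ of $M$, with eigenvalue $\nu$, such that $X^{(k)}a\ne0$. Then $X^{(k)}a$ is a generalized eigenfunction of $L_{u_0}$ with eigenvalue $\nu+i\omega$. Both $\nu$ and $\nu+i\omega$ are eigenvalues with real part above $-\Gamma$. Hence $2\pi/\tau\le|\omega|\le2\Omega$, which contradicts (7). This proves (C.1) and part (a).

## Appendix D. Accuracy of the preliminary estimate

Let $\theta_K$ be the orthogonal projection of $\theta$ on $\mathcal V_K$. Since $\theta$ is smooth, $\sup|\theta-\theta_K|$ is negligible. We show that

$$\sup|\tilde\theta-\theta_K|\prec n^{-1/2}.\tag{D.1}$$

All bounds below are uniform in $u$ and $x$.

**Moments.** The entries of $\mathsf H_u=Qp_uQ$ and $\mathsf C_u=Qp_uP_uQ$ have $u$-derivatives of each order that are bounded independently of $N$. Truncating their Legendre series at degree $N$ causes a negligible error. By (A.5), $\hat{\mathsf H}-\mathsf H_u\prec n^{-1/2}$ and $\hat{\mathsf C}-\mathsf C_u\prec n^{-1/2}$. Moreover, $\mathsf H_u\ge c$ and

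$$\mathsf H_u^{-1}\mathsf C_u=QP_uQ+\mathsf H_u^{-1}Qp_u(1-Q)P_uQ.$$

Since $q_u$ is smooth, $(1-Q)P_u$ and $P_u(1-Q)$ are negligible as operators from $L^2$ to $C^2$. Therefore

$$\|\hat P(u)-P_u\|_{L^2\to C^2}\prec n^{-1/2}.\tag{D.2}$$

**Logarithm.** The Hilbert-Schmidt norm of $P_u$ is bounded, and hence so is the number of its eigenvalues of modulus above $e^{-2\tau\Gamma}/2$. The spectrum is continuous at every compact operator, and the family $\{P_u\}$ is compact. By (D.2), with probability tending to one, the circle $|z|=\rho$ chosen in Step 2 keeps a fixed distance from the spectrum of $P_u$. By (7), the segment $[-2,-e^{-2\tau\Gamma}]$ does so as well.

Let $\mathcal C$ be the boundary of the annulus $\rho<|z|<2$, slit along the negative axis. By compactness and (D.2), the resolvents of $P_u$ and $\hat P(u)$ are uniformly bounded on $\mathcal C$. Consider

$$P_u\,\frac1{2\pi i}\oint_{\mathcal C}\frac{\varphi(z)}{z}\,(z-P_u)^{-1}dz.$$

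For $\varphi=1$, this is the spectral projection $\Pi$ for the eigenvalues of modulus above $\rho$. For $\varphi=\tau^{-1}\log z$, it equals $L_u\Pi$, because (7) makes the principal branch the correct one. The same formulas with $\hat P$ give $\hat\Pi$ and $\hat Y$. The resolvent identity and (D.2) yield

$$\|\hat\Pi-\Pi\|_{L^2\to C^2}+\|\hat Y-L_u\Pi\|_{L^2\to C^2}\prec n^{-1/2}.\tag{D.3}$$

**Least squares.** By (D.3), the residual vector of Eq. (9) differs from

$$\big((\mathcal L_\vartheta-\mathcal L_{\theta(u,x)})\Pi e_k(x)\big)_k\tag{D.4}$$

by an error $\prec n^{-1/2}$, uniformly in $\vartheta\in\Theta_0$. The Euclidean norm of (D.4) is the supremum of $|(\mathcal L_\vartheta-\mathcal L_{\theta(u,x)})\Pi Qf(x)|$ over $\|f\|_{L^2}\le1$.

The range of $\Pi$ contains $\mathcal E_u(\Gamma)$. Also, $\Pi(1-Q)$ is negligible from $L^2$ to $C^2$, because a second factor $P_u$ can be taken out of the contour integral on the right. By (6) and (B.2), the norm of (D.4) is thus at least $(c/2)|\vartheta-\theta(u,x)|$.

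Comparing the residual of a minimizer with that of $\theta(u,x)$ shows that their distance is $\prec n^{-1/2}$. Projection on $\mathcal V_K$ increases the supremum norm by at most $CK^\kappa$, which proves (D.1).

## Appendix E. Proof of relation (14) and of optimality

**The limiting linear system.** Let $R_0$ be the vector (10) with the exact $P_u$ in place of the matrix exponential. For $v\in\mathcal V_K$, let $Zv$ be the vector with components $\ell_a(u)\,e_j(x)\,(\dot P[v]e_k)(x)$. Put $\mathsf W_0=E[R_0R_0^T]$ and $\mathsf B_0=E[Z]$. Since $\int\dot q_u\,dy=0$, we have

$$\mathsf B_0v=E[R_0\,Sv].\tag{E.1}$$

For a coefficient vector $w$, the form $w^T\mathsf W_0w$ is the mean conditional variance of $\sum w_{ajk}\ell_a(u)e_j(x)e_k(y)$ given $(u,x)$. Under the uniform measure it would equal $|w|^2$, because $k\ge1$. The bounds on $p_u$ and $q_u$ therefore give $c\le\mathsf W_0\le C$.

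Let $\mathcal P$ be the orthogonal projection, in $L^2(E)$, on the span of the components of $R_0$. Define the matrices $\mathsf I_0=\mathsf B_0^T\mathsf W_0^{-1}\mathsf B_0$ and $\mathsf I$, the latter by $v^T\mathsf Iv=E[(Sv)^2]$. By (E.1), $v^T\mathsf I_0v=E[(\mathcal PSv)^2]$.

By (A.3) and Jackson's theorem, there is a combination $g$ of the products $\ell_ae_je_k$, now including $k=0$, such that

$$\sup|g-Sv|\le C_rN^{-r}K^{3r+\kappa}\|v\|_{L^2}=C_rK^{\kappa-r}\|v\|_{L^2}.$$

The function $g-\int g\,q_u\,dy$ lies in the range of $\mathcal P$. It approximates $Sv$ with at most twice this error, because $\int Sv\,q_u\,dy=0$. Hence $\mathcal PS-S$ is negligible on $\mathcal V_K$, and so is $\mathsf I_0-\mathsf I$. Relation (13) gives $\mathsf I\ge cK^{-4}$, and therefore

$$\|\mathsf I_0^{-1}\|+\|\mathsf I^{-1}\|\le CK^4.\tag{E.2}$$

**Linearization.** If $\sup|\theta'-\theta|\le N^{-2}$, then $\|A_{\theta'}-A_\theta\|\le C$, so $\|e^{tA_{\theta'}}\|\le C$ for $0\le t\le\tau$. The first two derivatives of $R_{\theta'}$ with respect to $\theta'$ are then bounded by $CN^\kappa$.

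Put $\Delta=\tilde\theta-\theta_K$. Taylor's formula about $\theta$, together with (A.4), (A.5) and (D.1), gives

$$\langle R_{\tilde\theta}\rangle-\langle R_0\rangle+\mathsf B_0\Delta\prec n^{-1},\qquad\langle R_0\rangle,\ \ \mathsf B-\mathsf B_0,\ \ \mathsf W-\mathsf W_0\prec n^{-1/2}.$$

We insert these bounds in Eq. (11) and use (E.2). The term $\Delta$ cancels, which leaves

$$\hat\theta-\theta_K-\mathsf I_0^{-1}\mathsf B_0^T\mathsf W_0^{-1}\langle R_0\rangle\prec n^{-1}.\tag{E.3}$$

This proves the uniform error bound in (b). With (E.1), it also gives

$$\sqrt n\,(h,\hat\theta-\theta)=\sqrt n\,\langle\chi_n\rangle+o_P(1),\qquad\chi_n=\mathcal PS\,\mathsf I_0^{-1}h_K.\tag{E.4}$$

**Convergence of $\chi_n$.** Let $\mathcal T$ be the closure of $\{Sv: v\text{ smooth}\}$ in $L^2(E)$. By (13), the map $Sv\mapsto(h,v)$ is a bounded functional. The Riesz theorem provides $\chi\in\mathcal T$ with

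$$E[\chi\,Sv]=(h,v),\qquad E[\chi^2]=\sigma_h^2.\tag{E.5}$$

By (E.5), $S\,\mathsf I^{-1}h_K$ is the orthogonal projection of $\chi$ on $S\mathcal V_K$. These spaces increase with $K$, and their union is dense in $\mathcal T$. Since $\chi_n-S\,\mathsf I^{-1}h_K$ is negligible, $\chi_n\to\chi$ in $L^2(E)$.

In particular, $h_K^T\mathsf I_0^{-1}h_K=E[\chi_n^2]\to\sigma_h^2$. The variance estimate in (b) differs from this quantity by a term $\prec n^{-1/2}$, so it is consistent.

**Likelihood expansion.** Fix a smooth $v$, and let $q_{i,\eta}$ be the exact transition density of step $i$ under $\theta+\eta v$. By Appendix A, for small $\eta$ it is bounded below and has three bounded $\eta$-derivatives. At $\eta=0$, we have $\partial_\eta\log q_{i,\eta}=Sv+O(1/n)$.

Both $\partial_\eta q_{i,\eta}/q_{i,\eta}$ and $\partial_\eta^2q_{i,\eta}/q_{i,\eta}$, taken at $\eta=0$ and evaluated on the data, are bounded martingale differences. By (A.5), $\langle(Sv)^2\rangle\to E[(Sv)^2]$ in probability. Taylor's formula and the martingale central limit theorem then give

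$$\log\frac{d\mathbb P_{\theta+v/\sqrt n}}{d\mathbb P_\theta}=\sqrt n\,\langle Sv\rangle-\tfrac12E[(Sv)^2]+o_P(1),\qquad\sqrt n\,\langle Sv\rangle\Longrightarrow\mathcal N\big(0,E[(Sv)^2]\big).\tag{E.6}$$

**Limit law.** The function $g=\chi_n-Sv$ satisfies $\int g\,q_u\,dy=0$ and $\sup|g|+\sup|\partial_ug|\le CN^\kappa$. Its conditional mean at each step is thus $O(N^\kappa/n)$. Orthogonality of martingale differences and (A.5) give

$$\limsup_{n\to\infty}\ n\,\mathbb E\big[\langle g\rangle^2\big]\le2E[(\chi-Sv)^2].$$

The right-hand side can be made arbitrarily small by the choice of $v$. Relations (E.4) and (E.6) therefore prove (14).

**Optimality.** The same argument applies to linear combinations. It shows that the error (E.4) and the log-likelihood ratio (E.6) are jointly Gaussian in the limit, with covariance $E[\chi\,Sv]=(h,v)$. By Le Cam's third lemma, the limit of (E.4) under $\theta+v/\sqrt n$ is shifted by $(h,v)$. This equals the scaled shift of the target, so the estimator is regular.

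The convolution theorem [22, Theorem 3.11.2] assumes an expansion of the form (E.6), and a target whose derivative is bounded with norm $\sigma$ relative to $E[(Sv)^2]^{1/2}$. It states that the limit law of every regular estimator then has $\mathcal N(0,\sigma^2)$ as a convolution factor. By (E.5), $\sigma=\sigma_h$, which proves (c).

**The three consequences.** Fix $u$, and let $L'$ and $p'$ belong to $\theta'=\theta+v$, with $v$ smooth and $\sup|v|$ small. For $g\in L^2$, the equation $-Lw=g-\int gp\,dx$ has a solution with $\|w\|_{H^2}\le C\|g\|_{L^2}$, uniformly in $u$. Since $\int(L'w)\,p'\,dx=0$,

$$\int g\,(p'-p)\,dx=\int\big[(L'-L)w\big]\,p'\,dx.\tag{E.7}$$

Hence $\|p'-p\|_{L^2}\le C\sup|v|\,\|p'\|_{L^2}$, and so $\|p'-p\|_{L^2}\le C\sup|v|$. Now apply (E.7) to $g=F(u,\cdot,\theta)$, with solution $w_u$, and integrate over $u$. This gives

$$\Psi(\theta+v)=\Psi(\theta)+(h,v)+O\big(\sup|v|^2\big),\qquad h_i=p_u\big(\partial_{\vartheta_i}F+\mathcal B_iw_u\big).$$

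This $h$ satisfies the condition in (a), and $\sup|\hat\theta-\theta|^2=o_P(n^{-1/2})$. Thus (14) and (c) carry over to $\Psi(\hat\theta)$. The delta method extends them to smooth functions of several such averages.

If $\mathcal V_K$ is replaced by a fixed finite-dimensional space of smooth fields containing $\theta$, the proof is unchanged, with $\theta_K=\theta$. The limiting covariance is then the inverse Fisher matrix $\mathsf I^{-1}$, which exists by (13).

Finally, let $\theta$ and $h$ be independent of $u$, and let $\bar v=\int v\,du$. Then $(h,v)=(h,\bar v)$, and Jensen's inequality gives $E[(Sv)^2]\ge E[(S\bar v)^2]$. The supremum in (12) may therefore be restricted to time-independent $v$.
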